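\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bfseries Uniform Bounds and Optimal Decay of Large Two-Dimensional
Compressible Flows with Positive Far-Field Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large-time behavior is determined for the barotropic compressible
Navier--Stokes equations in the whole plane, with constant shear viscosity,
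bulk viscosity proportional to $\rho^\beta$ and positive density at infinity.
Every $\beta\ge1$ and every adiabatic exponent $\gamma>1$ are admitted.
Arbitrarily large smooth data without vacuum are shown to generate a global
solution whose density stays between two positive constants and which
converges uniformly to the rest state. No symmetry or spatial weight is
assumed. For integrable perturbations, the optimal rate $t^{-1+1/q}$ is proved
in $L^q$ for all $2\le q\le\infty$, and the leading term is identified with the
linearized flow.
\end{abstract}

\section{Introduction}

We consider a viscous barotropic gas filling $\R^2$. Its density $\rho$ and
velocity $u$ are governed by
\begin{equation}\label{eq:ns}
\begin{cases}
 \rho_t+\dv(\rho u)=0,\\
 (\rho u)_t+\dv(\rho u\otimes u)+\nabla P
 =\mu\Delta u+\nabla\bigl((\mu+\lambda)\dv u\bigr),
\end{cases}
\end{equation}
with the constitutive laws of Vaigant and Kazhikhov,
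\begin{equation}\label{eq:law}
 P=\rho^\gamma,\qquad \lambda=\lambda_1\rho^\beta,\qquad
 \mu,\lambda_1>0,\quad \gamma>1,\quad \beta\ge1 .
\end{equation}
The gas is at rest at infinity:
\begin{equation}\label{eq:far}
 (\rho,u)(x,t)\longrightarrow(1,0)\qquad\text{as }|x|\to\infty .
\end{equation}
A change of units reduces any positive far-field density and any positive
pressure coefficient to this normalization. The parameters
$\mu,\lambda_1,\gamma,\beta$ are fixed throughout.

Vaigant and Kazhikhov~\cite{VK} discovered that \eqref{eq:ns} has global
smooth solutions for large data when $\beta>3$. On the torus, Huang and
Li~\cite{HL16} lowered the threshold to $\beta>4/3$. Time-independent density
bounds and convergence to equilibrium were proved there under successively
weaker restrictions in \cite{Per,HL16,FLW}. For a gas of finite mass in
$\R^2$, global existence with $\beta>4/3$ is given in \cite{HL22}. Fan, Jiang,
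Li and L\"u~\cite{FJLL} recently obtained uniform bounds and decay in both
settings for a class of viscosities containing all powers $\beta>1$.
Existence theorems at the endpoint $\beta=1$ are due to Li, Liang and
Ye~\cite{LLY} for finite mass and to Fan, Huang and Lei~\cite{FHL} on the torus.

Less is known under \eqref{eq:far}. Jiu, Wang and Xin~\cite{JWX} proved global
existence for $\beta>4/3$ by weighted estimates on finite time intervals. To
our knowledge, it has remained open for every $\beta$ whether the density of a
large solution stays bounded and whether the solution returns to the rest
state. We answer both questions for all $\beta\ge1$ and find the exact rate of
return.

\subsection{Initial data and the linearized flow}

The initial value $(\rho,u)(\cdot,0)=(\rho_0,u_0)$ is assumed to satisfy
\begin{equation}\label{eq:data}
 (\rho_0-1,u_0)\in H^3(\R^2),\qquad \inf\rho_0>0 .
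\end{equation}
Its size is measured by any number $K\ge1$ with
\begin{equation}\label{eq:K}
 \|\rho_0\|_{L^\infty}+\|\rho_0-1\|_{L^2}+\|u_0\|_{H^1}\le K .
\end{equation}
Put $a=\rho-1$, $m=\rho u$, $U=(a,m)$ and $U_0=U(\cdot,0)$. Linearization at
the rest state gives the operator
\begin{equation}\label{eq:lin}
 \mathcal A(a,m)=\bigl(-\dv m,\
 -\gamma\nabla a+\mu\Delta m+(\mu+\lambda_1)\nabla\dv m\bigr).
\end{equation}
We write $U^{\rm lin}=(a^{\rm lin},m^{\rm lin})=e^{t\mathcal A}U_0$.

\subsection{Main result}

\begin{theorem}[Uniform bounds and optimal decay]\label{thm:main}
Assume \eqref{eq:law}, \eqref{eq:data} and \eqref{eq:K}. Problem
\eqref{eq:ns}, \eqref{eq:far} has a unique global solution with positive
density such that, for all $T<\infty$,
\begin{equation}\label{eq:class}
 (\rho-1,u)\in C([0,T];H^3),\qquad u\in L^2(0,T;H^4).
\end{equation}
There is $C$, determined by $K$ and the parameters in \eqref{eq:law}, such that
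\begin{equation}\label{eq:unif}
 \sup_{t\ge0}\bigl(\|\rho(t)\|_{L^\infty}+\|\rho(t)-1\|_{L^2}
 +\|u(t)\|_{H^1}\bigr)\le C .
\end{equation}
The density has a positive lower bound on $\R^2\times[0,\infty)$, and
\begin{equation}\label{eq:conv}
 \lim_{t\to\infty}\bigl(\|(\rho-1,u)(t)\|_{L^2\cap L^\infty}
 +\|\nabla u(t)\|_{L^2}\bigr)=0 .
\end{equation}
If in addition $U_0\in L^1(\R^2)$, then for $t\ge0$ and $2\le q\le\infty$
\begin{gather}
 \|(\rho-1,u)(t)\|_{L^q}\le C_*(1+t)^{-1+1/q},\qquad
 \|\nabla u(t)\|_{L^2}\le C_*(1+t)^{-1},\label{eq:rate}\\
 \|U(t)-U^{\rm lin}(t)\|_{L^2}\le C_*(1+t)^{-1}\log(2+t),\label{eq:prof}
\end{gather}
where $C_*$ depends on the initial datum but not on $t$ or $q$.
\end{theorem}

\begin{remark}[Dependence on the data]
The number $K$ is arbitrary. The constant in \eqref{eq:unif} involves neither
$\inf\rho_0$ nor any derivative of $\rho_0$. The density bound is also uniform
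in the Mach number. Indeed, if $(\rho,u)$ solves the system with pressure
$\varepsilon^{-2}\rho^\gamma$, $0<\varepsilon\le1$, then
$(\rho,\varepsilon u)(\varepsilon x,\varepsilon^2t)$ solves \eqref{eq:ns}.
Hence $\rho\le C$ whenever \eqref{eq:K} holds with
$\varepsilon^{-1}\|\rho_0-1\|_{L^2}$ as its second term.
\end{remark}

\begin{remark}[Comparison with earlier work]
\emph{Existence and uniform bounds.} Under \eqref{eq:far}, the theorem extends
the existence range of \cite{JWX} from $\beta>4/3$ to $\beta\ge1$, and its
bounds hold for all time. The large-time results of \cite{FJLL} concern flows
of finite mass and exclude $\beta=1$. The whole-plane results of
\cite{DM,LX} concern a constant bulk viscosity which is large in terms of the
data.

\emph{Decay.} The rates \eqref{eq:rate} are those of the small-data theory; see
Hoff and Zumbrun~\cite{HZ}. Here they hold without smallness and without any
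a priori assumption on the solution. By Corollary~\ref{c:sharp}, each $L^q$
rate is attained when the total momentum is nonzero.

The papers \cite{HL16,HL22,FJLL,LLY,FHL} allow initial vacuum. We do not
treat vacuum, and we make no claim for $\beta<1$.
\end{remark}

\subsection{Notation and outline of the proof}

Integrals without a domain are over $\R^2$. We abbreviate
$\|\cdot\|_q=\|\cdot\|_{L^q}$ and $\|\cdot\|=\|\cdot\|_2$, and $q'$ is the
exponent conjugate to $q$. With $\nabla^\perp=(-\partial_2,\partial_1)$, put
\begin{equation}\label{eq:not}
\begin{gathered}
 D_t=\partial_t+u\cdot\nabla,\qquad \dot u=D_tu,\qquad d=\dv u,\qquad
 \omega=\curl u=\nabla^\perp\cdot u,\\
 \nu=2\mu+\lambda,\qquad p=P-1,\qquad F=\nu d-p,\qquad
 J=(1-\Delta)^{-1},\qquad \tau=2+t .
\end{gathered}
\end{equation}
Thus $F$ is the effective viscous flux. The letters $c,C$ denote positive
constants determined by $K$ and the parameters. The constants $c_*,C_*$ may
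involve the whole initial datum. None of them depends on time, except in
Appendix~\ref{app}.

\paragraph{Difficulties and method.}
The large-time theory on the torus and for finite mass uses a pressure
deviation which is square integrable in space and time~\cite{FJLL}. Under
\eqref{eq:far} this fails in general even for the linearized flow, where
$\|a^{\rm lin}(t)\|^2$ is of order $t^{-1}$. Only bounds proportional to the
length of a time interval are available. Lemma~\ref{l:press} gives such a
bound. It uses the pressure test of Lions~\cite{Lions} in the commutator form
found in \cite{LLY}, with $J$ replacing $(-\Delta)^{-1}$.

We also use the two energy functionals of Hoff~\cite{Hoff}, in the logarithmic
form of \cite{HL16,FJLL}. For $\beta=1$ they control only the increments of
$\log\log\max\rho$. This quantity, the corresponding weight, and the addition
of a pressure integral to the flux energy appear in \cite{FHL}, where the
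running maximum of the density is estimated on a finite interval. A running
maximum never decreases, so the cost of successive intervals accumulates. In
Proposition~\ref{p:bound} we replace it by a barrier $M(t)$ which is pushed up
by the flux and pulled down at an adjustable rate. The pressure permits an
arbitrarily large rate, and the energy estimates are shown not to depend on
it. The bound then follows by an argument of Zlotnik's type~\cite{Zl}.

The energy decays by the Fourier splitting method of Schonbek~\cite{Sch} and
Wiegner~\cite{Wie}, applied to a nonlinear version of Kawashima's compensated
energy~\cite{Kaw}. Subtracting the low-frequency part of that energy gives the
sharp size of the dissipation on each unit time interval. This yields the
$L^\infty$ rate without any time-independent bound on $\nabla\rho$.

Sections~\ref{s:en} and~\ref{s:bound} prove the density bound.
Sections~\ref{s:dec} and~\ref{s:high} contain the decay estimates, which are
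assembled in Section~\ref{s:proof}. The continuation argument is placed in
Appendix~\ref{app}.

\section{Local solution and flux estimates}\label{s:en}

We start from the local theory of symmetric hyperbolic--parabolic systems
\cite{Kaw,Serre}. Under \eqref{eq:data}, it gives a unique maximal solution on
an interval $[0,T^*)$, in the class \eqref{eq:class} and with $\inf\rho>0$ on
$\R^2\times[0,T]$ for each $T<T^*$. Moreover,
\begin{equation}\label{eq:blow}
 T^*<\infty\quad\Longrightarrow\quad
 \sup_{t<T^*}\bigl(\|(a,u)(t)\|_{H^3}+\|\rho(t)^{-1}\|_\infty\bigr)=\infty .
\end{equation}
The equations give $\dot u\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and
$\dot u_t\in L^2(0,T;L^2)$. This regularity suffices for the computations below.

\subsection{Basic energy}

Let $H(\rho)=(p-\gamma a)/(\gamma-1)$. The energy identity is
\begin{equation}\label{eq:E}
 E'+D=0,\qquad E=\int\Bigl(\frac{\rho|u|^2}2+H(\rho)\Bigr),\qquad
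 D=\int(\mu\omega^2+\nu d^2)\ge\mu\|\nabla u\|^2 .
\end{equation}
Since $H\ge ca^2$ for $\rho\le2$ and $H\ge c\rho^\gamma$ for $\rho\ge2$,
\begin{equation}\label{eq:E2}
 \int\rho|u|^2+\int_{\{\rho\le2\}}a^2+\int_{\{\rho>2\}}\rho^\gamma
 +\int_0^tD\dd s\le C .
\end{equation}
In particular $\{\rho<\frac12\}$ has bounded measure. On this set H\"older's
inequality and $\|v\|_4^2\le C\|v\|\|\nabla v\|$ bound $\int|v|^2$ by
$C\|v\|\|\nabla v\|$. Hence
\begin{equation}\label{eq:poin}
 \|v\|\le C\bigl(\|\sqrt\rho\,v\|+\|\nabla v\|\bigr)\qquad(v\in H^1).
\end{equation}
The momentum equation and the Calder\'on--Zygmund inequality give, for $q=2,4$,
\begin{equation}\label{eq:ell}
\begin{gathered}
 \rho\dot u=\nabla F+\mu\nabla^\perp\omega,\\
 \|\nabla F\|_q+\|\nabla\omega\|_q\le C\|\rho\dot u\|_q,\qquad
 \|\nabla u\|_q\le C(\|d\|_q+\|\omega\|_q).
\end{gathered}
\end{equation}
With $\sigma=\max\{\gamma,2\gamma-\beta\}$, define
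\begin{equation}\label{eq:func}
\begin{gathered}
 A^2=\int\Bigl(\mu\omega^2+\frac{F^2}\nu\Bigr),\qquad
 B^2=\int\rho|\dot u|^2,\qquad Q=\int(\rho-2)_+^\sigma,\\
 Y=e+A^2+Q,\qquad N=\|F\|_\infty+\|\omega\|_\infty .
\end{gathered}
\end{equation}
By \eqref{eq:E2} and $F=\nu d-p$,
\begin{equation}\label{eq:equiv}
 \int_{\{\rho>2\}}\rho^\sigma+\int\frac{p^2}\nu\le C(1+Q),\qquad
 cY\le1+D+Q\le CY .
\end{equation}

\subsection{Differential inequalities}

\begin{lemma}\label{l:hoff}
On $(0,T^*)$,
\begin{equation}\label{eq:Y}
 Y'+2B^2\le C(1+N)Y .
\end{equation}
Put $k=3\beta+5\gamma+1$. At almost every time, for every $M\ge e$ with
$\|\rho(t)\|_\infty\le M$,
\begin{gather}
 \|\nabla u\|_4^4\le CM^{\beta+1}A^2B^2+C\|p\|_4^4,\label{eq:L4}\\
 (B^2)'+\mu\|\nabla\dot u\|^2
 \le CM^{2\beta+2\gamma}\bigl(\|\nabla u\|_4^4+\|\nabla u\|^2\bigr)
 \le CM^kY(e+B^2).\label{eq:B}
\end{gather}
\end{lemma}
\begin{proof}
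By \eqref{eq:ell},
\begin{equation}\label{eq:Bid}
 B^2=-\int F\dv\dot u-\mu\int\omega\curl\dot u .
\end{equation}
Insert the identities
\[
 \curl\dot u=D_t\omega+\omega d,\qquad
 \dv\dot u=D_td+\partial_iu_j\partial_ju_i,\qquad
 \nu D_td=D_tF-\gamma Pd+\beta\lambda d^2,
\]
and use $D_t\nu=-\beta\lambda d$ and $\int D_tf=(\int f)'-\int fd$. The result is
\[
\begin{aligned}
 \frac12(A^2)'+B^2={}&\frac12\int\Bigl(1+\frac{\beta\lambda}\nu\Bigr)\frac{F^2d}\nu
 -\int F\Bigl(\frac{\beta\lambda}\nu d^2+\partial_iu_j\partial_ju_i\Bigr)\\
 &+\gamma\int\frac{(p+1)Fd}\nu-\frac\mu2\int\omega^2d .
\end{aligned}
\]
By \eqref{eq:equiv} the right side is at most
\[
 CN\bigl(AD^{1/2}+D+(1+Q)^{1/2}D^{1/2}\bigr)+CAD^{1/2}\le C(1+N)Y .
\]
The continuity equation gives
$Q'=-\int(\rho-2)_+^{\sigma-1}((\sigma-1)\rho+2)d$. Where $\rho>2$ we have
$p>0$, so $-d=-(F+p)/\nu\le N/(2\mu)$. Hence $Q'\le CN(1+Q)$, and \eqref{eq:Y}
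follows.

Next, $\|\nabla u\|_4\le C\|(F,\omega,p)\|_4$, while
$\|(F,\omega)\|^2\le CM^\beta A^2$ and $\|\nabla(F,\omega)\|^2\le CMB^2$. This
proves \eqref{eq:L4}. Write $\rho\dot u_i=\partial_jT_{ij}$ with
$T_{ij}=\mu\partial_ju_i+((\mu+\lambda)d-p)\delta_{ij}$. Applying
$\partial_t+\dv(u\,\cdot\,)$, we get
\[
\begin{aligned}
 \rho D_t\dot u_i&=\partial_j\bigl(D_tT_{ij}+dT_{ij}-T_{il}\partial_lu_j\bigr)\\
 &=\mu\Delta\dot u_i+\partial_i\bigl((\mu+\lambda)\dv\dot u\bigr)
   +\partial_j\mathcal R_{ij},
\end{aligned}
\]
where $|\mathcal R|\le CM^{\beta+\gamma}(|\nabla u|^2+|\nabla u|)$. Testing with
$2\dot u$ gives the first inequality in \eqref{eq:B}. The second follows from
\eqref{eq:L4}, since $\|p\|_4^4\le CM^{3\gamma}$ by \eqref{eq:E2}.
\end{proof}

\subsection{A pointwise bound for the flux}

The next estimate is of Brezis--Gallou\"et type~\cite{BG}. It requires no lower
bound on the density.

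\begin{lemma}\label{l:point}
If $M\ge e$, $\|\rho(t)\|_\infty\le M$ and $0<r\le R$, then
\begin{equation}\label{eq:N}
 N\le C\Bigl[\frac{M^{\beta/2}A}R
 +M^{1/2}B\Bigl(1+\log\frac Rr\Bigr)^{1/2}+Mr\|\nabla\dot u\|\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
It suffices to estimate $F$ and $\omega$ at the origin. The vector field
$\frac y{2\pi}(|y|^{-2}-R^{-2})\mathbf 1_{|y|<R}$ is a gradient, and its
divergence is $\delta_0-(\pi R^2)^{-1}\mathbf 1_{|y|<R}$. Since
$\Delta F=\dv(\rho\dot u)$ and $\mu\Delta\omega=\curl(\rho\dot u)$,
\[
 |F(0)|+|\omega(0)|\le\frac CR\|(F,\omega)\|
 +C\int_{|y|<R}\frac{\rho|\dot u|}{|y|}\dd y .
\]
The first term is at most $CM^{\beta/2}A/R$. By the Cauchy--Schwarz inequality,
the annulus $r<|y|<R$ contributes at most $CM^{1/2}B(\log\frac Rr)^{1/2}$.

On the disc $|y|<r$, let $w$ be the mean of $\dot u$ and let $\mathfrak m$ be the
integral of $\rho$. The Sobolev--Poincar\'e inequality gives
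\[
 \int_{|y|<r}\frac{\rho|\dot u-w|}{|y|}\dd y
 \le CMr^{1/2}\|\dot u-w\|_{L^4(|y|<r)}\le CMr\|\nabla\dot u\| .
\]
Splitting at $|y|=(\mathfrak m/M)^{1/2}$ gives
$\int_{|y|<r}\rho|y|^{-1}\dd y\le C(M\mathfrak m)^{1/2}$. Finally,
\[
 \mathfrak m^{1/2}|w|\le B+M^{1/2}\|\dot u-w\|_{L^2(|y|<r)}
 \le B+CM^{1/2}r\|\nabla\dot u\| .
\]
Adding these bounds proves \eqref{eq:N}.
\end{proof}

\section{The uniform density bound}\label{s:bound}

\subsection{Initial layer}

\begin{lemma}\label{l:layer}
There is $t_0\in(0,1]$, determined by $K$ and the parameters, such that
$\|\rho(t)\|_\infty+Y(t)+tB(t)^2\le C$ for $t\le t_0$, $t<T^*$.
\end{lemma}
\begin{proof}
Let $t\le1$ be such that $\int_0^tN\dd s\le1$. Since
$D_t\log\rho=-(F+p)/\nu\le(N+1)/(2\mu)$, we have $\rho\le Ke^{1/\mu}$ on $[0,t]$.
Apply Gronwall's inequality to \eqref{eq:Y}, and then integrate \eqref{eq:B}
with the weight $s$. This gives
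\[
 \sup_{s\le t}(Y+sB^2)+\int_0^t\bigl(B^2+s\|\nabla\dot u\|^2\bigr)\dd s\le C .
\]
By \eqref{eq:N} with $r=R=s^{3/4}$,
\[
 \int_0^tN\dd s\le C\int_0^t\bigl(s^{-3/4}+B+s^{3/4}\|\nabla\dot u\|\bigr)\dd s
 \le Ct^{1/4}.
\]
Choose $t_0$ with $Ct_0^{1/4}\le\frac12$. By continuity, the assumption on $t$
holds for all $t\le t_0$, $t<T^*$.
\end{proof}

\subsection{The pressure on time intervals}

\begin{lemma}\label{l:press}
For $0\le s\le t<T^*$, one has $\int_s^tY\le C(1+t-s)$.
\end{lemma}
\begin{proof}
By \eqref{eq:E2} and \eqref{eq:equiv}, only $Q$ has to be estimated. If
$\gamma\le\beta$, then $\sigma=\gamma$ and $Q\le C$. Let $\gamma>\beta$, so that
$\sigma=2\gamma-\beta$. Take a smooth $b=b(\rho)\ge0$ which vanishes for
$\rho\le2$ and equals $\rho^{\gamma-\beta}$ for $\rho\ge3$. Then
$b+|\rho b'|\le C\tilde b$, where
$\tilde b=\rho^{\gamma-\beta}\mathbf 1_{\rho>2}$. The condition $\beta\ge1$ is
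equivalent to each of $(\gamma-\beta)\gamma'\le\gamma$ and
$2\sigma'(\gamma-\beta)\le\sigma$. Therefore
\begin{equation}\label{eq:b}
 \|\tilde b\|_1+\|\tilde b\|_{\gamma'}\le C,\qquad
 \int\nu\tilde b^2+\int\tilde b^{2\sigma'}\le C(1+Q).
\end{equation}
The kernel of $J$ is positive and lies in $L^q$ for $1\le q<\infty$. The kernel
of $\nabla J$ is bounded by $C|x|^{-1}e^{-|x|/2}$. Thus $\psi=Jb\ge0$ satisfies,
by Young's inequality and $\|\nabla\psi\|^2\le\int b\psi$,
\[
 \|\psi\|_1+\|\psi\|_\infty+\|\nabla\psi\|+\|\nabla\psi\|_{2\gamma'}\le C .
\]
With \eqref{eq:E2} and $\beta<\gamma$, this yields
\begin{equation}\label{eq:psi}
 \Bigl|\int\rho u\cdot\nabla\psi\Bigr|+\int\nu\psi^2+\int|p|\psi\le C .
\end{equation}

Test \eqref{eq:ell} with $\nabla\psi$. Since $-\Delta\psi=b-\psi$,
\begin{equation}\label{eq:ptest}
 \Bigl(\int\rho u\cdot\nabla\psi\Bigr)'+\int pb
 =\int\nu d(b-\psi)+\int p\psi+\int\rho u\cdot h,\qquad h=D_t\nabla\psi .
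\end{equation}
The equation $b_t=-\dv(bu)+(b-\rho b')d$ gives
\[
 h_i=[u_j,\partial_i\partial_jJ]b+\partial_iJ\bigl((b-\rho b')d\bigr).
\]
We use the theorem of Coifman, Rochberg and Weiss~\cite{CRW}: a
Calder\'on--Zygmund operator $\mathcal T$ satisfies
$\|[v,\mathcal T]f\|_q\le C\|v\|_{\rm BMO}\|f\|_q$ for $1<q<\infty$. It applies to
$\mathcal T=\partial_i\partial_jJ$, and $\|u\|_{\rm BMO}\le C\|\nabla u\|$. For the
second term of $h$, let $\frac1q=\frac12+\frac1{2\sigma'}$, so that $1<q<2$. By
the Young and Hardy--Littlewood--Sobolev inequalities, $\nabla J$ maps $L^q$
into $L^q\cap L^{2\sigma'}\subset L^2$. Also
$\|\tilde bd\|_q\le\|\tilde b\|_{2\sigma'}\|d\|$. Hence \eqref{eq:b} gives
\[
 \|h\|^2\le CD(1+Q),\qquad \|h\|_{2\sigma'}^2\le CD(1+Q)^{1/\sigma'},
\]
and consequently
\[
 \int\rho|h|^2\le2\|h\|^2+\|\rho\mathbf 1_{\rho>2}\|_\sigma\|h\|_{2\sigma'}^2
 \le CD(1+Q).
\]
The right side of \eqref{eq:ptest} is therefore at most
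$C+CD^{1/2}(1+Q)^{1/2}$, whereas $\int pb\ge cQ-C$. We conclude that
\[
 \Bigl(\int\rho u\cdot\nabla\psi\Bigr)'+cQ\le C(1+D).
\]
Integrate over $(s,t)$ and use \eqref{eq:psi} and \eqref{eq:E2}.
\end{proof}

\subsection{A moving barrier}

\begin{proposition}\label{p:bound}
For $0\le t<T^*$,
\begin{equation}\label{eq:bound}
 \|\rho(t)\|_\infty+Y(t)+\min\{1,t\}B(t)^2\le C .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{l:layer} we may assume $t_0<T^*$. Let $\Lambda\ge1$, and let
$M_0\ge e$ be large in terms of $\Lambda$ and $K$. Until these two numbers are
fixed in Step~3, no constant depends on them. Write $\ell(z)=z\log z$.

\emph{Step 1.} Define $M$ on $[t_0,T^*)$ by
\begin{equation}\label{eq:M}
 \frac{\nu(M)}MM'=N-\Lambda\bigl(\ell(M)-\ell(M_0)\bigr),\qquad M(t_0)=M_0 .
\end{equation}
The function $N$ is continuous and nonnegative, and $\nu(z)\ge\lambda_1z$ for
$z\ge1$. Hence $M\ge M_0$ and
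\begin{equation}\label{eq:Mspeed}
 -\frac{\Lambda}{\lambda_1}M\log M\le M'\le\frac N{\lambda_1},
\end{equation}
so $M$ exists on the whole interval. Take $M_0>\|\rho(t_0)\|_\infty$ so large
that $z^\gamma-1\ge\Lambda\ell(z)$ for $z\ge M_0$. Along a particle path,
\begin{equation}\label{eq:path}
 \frac{\nu(\rho)}\rho D_t\rho=-F-p .
\end{equation}
At a first time with $\rho=M$, the right side would be at most
$N-\Lambda\ell(M)$. This would give $D_t\rho<M'$, which is impossible. Thus
$\|\rho(t)\|_\infty\le M(t)$.

\emph{Step 2.} Write $\ell=\ell(M)$, $W=e+B^2$ and $G=\|\nabla\dot u\|^2/W$. In
\eqref{eq:N} choose
\[
 R=M^{\beta/2}Y^{-1/2},\qquad r=\min\{R,\,M^{-k-1}W^{-1/4}\}.
\]
The first term in the bracket is at most $Y$. The third is at most
$M^{-k}W^{1/4}G^{1/2}\le M^{-k}G+B+2$. For the second,
$W^{1/4}Y^{-1/2}\le1+B/Y\le M^2(1+B/(M^2Y))$ gives
\[
 1+\log\frac Rr\le C\log M+\frac B{M^2Y}\le C\log M+\frac{B^2}{M^4Y^2}.
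\]
Therefore
\[
 N\le C\Bigl(\ell^{1/2}B+\frac{B^2}{MY}+Y+M^{-k}G\Bigr).
\]
Divide \eqref{eq:Y} by $Y$, add $N$ to both sides, and use
$\ell^{1/2}B\le\theta B^2/Y+\theta^{-1}\ell Y$ with $\theta$ small. Divide
\eqref{eq:B} by $W$. For large $M_0$ we obtain
\begin{equation}\label{eq:logs}
 (\log Y)'+\frac{B^2}Y+N\le C_1\bigl(\ell Y+M^{-k}G\bigr),\qquad
 (\log W)'+\mu G\le CM^kY .
\end{equation}
Now put
\[
 Z=\frac{\log Y}\ell+\frac{\log W}{M^k}\ge0 .
\]
By \eqref{eq:Mspeed}, the logarithmic time derivatives of $\ell^{-1}$ and
$M^{-k}$ are at most $C\Lambda\log M$. If $\mu\ell(M_0)\ge C_1$, the terms with
$G$ have a favorable sum, and \eqref{eq:logs} gives
\[
 Z'+Z+\frac N\ell+\frac{B^2}{\ell Y}\le CY+C\Lambda Z\log M .
\]
Since $\log W\le\log Y+B^2/Y$, $\log Y\le Y$ and $k\ge2$,
\[
 \Lambda Z\log M\le\frac{2\Lambda}MY+\frac{\Lambda\log^2M}M\,\frac{B^2}{\ell Y}.
\]
After increasing $M_0$ in terms of $\Lambda$, we arrive at
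\begin{equation}\label{eq:Z}
 Z'+Z+\frac N\ell\le CY .
\end{equation}
Lemma~\ref{l:layer} gives $Z(t_0)\le C$, and Lemma~\ref{l:press} gives
$\int_{t_0}^te^{s-t}Y(s)\dd s\le C$. Hence $Z\le C$. Integrating \eqref{eq:Z}
once more,
\begin{equation}\label{eq:cost}
 \int_s^t\frac N{\ell(M)}\le C_2(1+t-s)\qquad(t_0\le s\le t<T^*),
\end{equation}
where $C_2\ge1$ is independent of $\Lambda$ and $M_0$.

\emph{Step 3.} Fix $\Lambda=2C_2$, and then fix $M_0$ as required above. For
$z\ge e$ let
\[
 \zeta(z)=\int_e^z\frac{\nu(y)}{y\,\ell(y)}\dd y\ge\lambda_1\log\log z .
\]
Suppose $M(t)>2M_0$, and let $s<t$ be the last time at which $M=2M_0$. On $(s,t)$
we have $\ell(M_0)\le\frac12\ell(M)$, so \eqref{eq:M} gives
$\frac{\mathrm d}{\mathrm dt}\zeta(M)\le N/\ell(M)-C_2$. By \eqref{eq:cost},
\[
 \zeta(M(t))\le\zeta(2M_0)+C_2 .
\]
Thus $M\le C$ on $[t_0,T^*)$. The bound $Z\le C$ now gives $Y+B^2\le C$ there.
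\end{proof}

Lemma~\ref{l:cont} deduces from \eqref{eq:bound} that $T^*=\infty$. From now on
the solution is global.

\section{Dissipation and energy decay}\label{s:dec}

\subsection{A compensated energy}

By \eqref{eq:bound}, $|p|$ is comparable to $|a|$, $H$ to $a^2$, and $D$ to
$\|\nabla u\|^2$. By \eqref{eq:poin},
\begin{equation}\label{eq:u2}
 \|u\|\le C(E^{1/2}+\|\nabla u\|)\le C .
\end{equation}
Put $\phi=Jp$, so that $p=\phi-\Delta\phi$, and define
\begin{equation}\label{eq:DD}
\begin{gathered}
 \PP=\|\nabla\phi\|^2+\|\Delta\phi\|^2=-\int p\Delta\phi
 =\int\frac{|\xi|^2}{1+|\xi|^2}|\hat p|^2\dd\xi,\\
 \DD=\|\nabla u\|^2+\PP\le C .
\end{gathered}
\end{equation}
We have $\|\phi\|_4^4\le C\|\phi\|^2\|\nabla\phi\|^2$,
$\|\Delta\phi\|_\infty\le2\|p\|_\infty$ and $\|u\|_4^4\le C\|\nabla u\|^2$. Hence
\begin{equation}\label{eq:quad}
 \|(a,p,u)\|_4^2\le C\DD^{1/2}.
\end{equation}
Every product of two of $a,p,u$ thus has $L^2$ norm at most $C\DD^{1/2}$. The
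same holds for $p-\gamma a=(\gamma-1)H$.

\begin{lemma}\label{l:lyap}
For a sufficiently small constant $\epsilon>0$, the function
$L=E+\epsilon\int m\cdot\nabla\phi$ satisfies
\begin{equation}\label{eq:L}
 \tfrac12E\le L\le2E,\qquad L'+c\DD\le0,\qquad \int_t^\infty\DD\dd s\le CE(t).
\end{equation}
\end{lemma}
\begin{proof}
The pressure equation
\begin{equation}\label{eq:pt}
 p_t=-\dv(pu)-\bigl((\gamma-1)p+\gamma\bigr)d
\end{equation}
and \eqref{eq:quad} give $\|\phi_t\|_{H^1}\le C\DD^{1/2}$. By the momentum
equation and $m=u+au$,
\[
 \Bigl(\int m\cdot\nabla\phi\Bigr)'+\PP
 =\int\rho u\otimes u:\nabla^2\phi-\int\nu d\,\Delta\phi-\int d\,\phi_t
 +\int au\cdot\nabla\phi_t .
\]
The first three terms are at most $C\|\nabla u\|\DD^{1/2}$. The fourth is at most
$C\|a\|_4\|u\|_4\DD^{1/2}\le C\|\nabla u\|^{1/2}\DD^{3/4}$. Their sum is therefore
at most $\frac12\PP+C\|\nabla u\|^2$. Since $|\int m\cdot\nabla\phi|\le CE$, the
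assertions follow from \eqref{eq:E}.
\end{proof}

\subsection{Fourier splitting}

Let $\chi_r$ be the Fourier projection onto $|\xi|\le r$, and let $\chi=\chi_1$.
Since $\gamma a=p-(p-\gamma a)$ and $m=u+au$, \eqref{eq:DD} and \eqref{eq:quad} give
\begin{equation}\label{eq:hi}
 \|(1-\chi)U\|\le C\DD^{1/2}.
\end{equation}
System \eqref{eq:ns} reads $U_t=\mathcal AU+(0,f)$, where
\[
\begin{aligned}
 f={}&-\dv(\rho u\otimes u)-\nabla(p-\gamma a)
      +\nabla\bigl((\lambda-\lambda_1)d\bigr)\\
   &-\mu\Delta(au)-(\mu+\lambda_1)\nabla\dv(au).
\end{aligned}
\]
Put $n=E+E^{1/2}\DD^{1/2}$. By \eqref{eq:u2} and $|\lambda-\lambda_1|\le C|a|$,
each quantity differentiated in $f$ has $L^1$ norm at most $Cn$. Its $L^2$ norm
is at most $C\DD^{1/2}$. Thus
\begin{equation}\label{eq:f}
 |\hat f(\xi)|\le C|\xi|n\quad(|\xi|\le1),\qquad
 \bigl\||\xi|^{-1}\hat f\bigr\|_{L^2(|\xi|\le1)}\le C\DD^{1/2}.
\end{equation}
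The symbol of the linear flow satisfies the classical bound~\cite{Kaw}
\begin{equation}\label{eq:semi}
 \bigl|e^{t\hat{\mathcal A}(\xi)}\bigr|\le Ce^{-c\min\{1,|\xi|^2\}t}.
\end{equation}

\begin{lemma}\label{l:split}
One has $E(t)\to0$. If $U_0\in L^1$, then $E(t)\le C_*\tau^{-1}$.
\end{lemma}
\begin{proof}
Let $0<r\le1$. Since $\|\chi_r(p-\gamma a)\|+\|\chi_r(au)\|\le Crn$ and $n^2\le CE$,
\[
 E\le C\|(p,u)\|^2\le C\bigl(\|\chi_rU\|^2+r^2E+r^{-2}\DD\bigr).
\]
The middle term is absorbed for $r\le r_0$, with $r_0$ a small constant. Put
\[
 \kappa(t)=\|\chi U^{\rm lin}(t)\|^2,\qquad \Sigma(t)=1+\int_0^tE\dd s .
\]
By \eqref{eq:L}, $\int_0^tn\dd s\le C\Sigma$. Duhamel's formula, \eqref{eq:f} and
\eqref{eq:semi} then give $\|\chi_rU\|^2\le C(\kappa+r^4\Sigma^2)$. Hence, for
some $c_0>0$ and all $r\le r_0$,
\begin{equation}\label{eq:split}
 L'+c_0r^2L\le Cr^2\bigl(\kappa+r^4\Sigma^2\bigr).
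\end{equation}
Let $z=t+\max\{e,3/(c_0r_0^2)\}$. Taking $c_0r^2=3/(z\log z)$ and using
$\Sigma\le Cz$, we get
\[
 (L\log^3z)'\le Cz^{-1}\bigl(1+\kappa\log^2z\bigr).
\]
Since $\kappa\to0$ by \eqref{eq:semi}, integration gives $L\to0$.

Let $U_0\in L^1$. Then $\kappa\le C_*z^{-1}$, so the last inequality gives
$E\le C_*\log^{-2}z$ and $\Sigma\le C_*z\log^{-2}z$. Now take $c_0r^2=2/z$ in
\eqref{eq:split}:
\begin{equation}\label{eq:split2}
 (z^2L)'\le C_*\bigl(1+z^{-1}\Sigma^2\bigr)
 \le C_*\bigl(1+\Sigma\log^{-2}z\bigr).
\end{equation}
As $\Sigma$ is nondecreasing, integration yields
\[
 \Sigma'=E\le\frac{C_*}z+\frac{C_*\Sigma}{z\log^2z}.
\]
The coefficient of $\Sigma$ is integrable, so $\Sigma\le C_*\log z$. The first
inequality in \eqref{eq:split2} now gives $(z^2L)'\le C_*$.
\end{proof}

\begin{lemma}\label{l:low}
If $U_0\in L^1$, then
\[
 \|\chi(U-U^{\rm lin})\|\le C_*\tau^{-1}\log\tau,\qquad
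 \|\chi U\|_\infty+\|\nabla\chi U\|\le C_*\tau^{-1}.
\]
\end{lemma}
\begin{proof}
On $|\xi|\le1$, the function $|\xi|^je^{-c|\xi|^2t}$ has $L^2$ norm at most
$C\tau^{-(j+1)/2}$ and $L^1$ norm at most $C\tau^{-(j+2)/2}$. So $U^{\rm lin}$
satisfies the second bound. By Duhamel's formula and \eqref{eq:f},
\[
 \|\chi(U-U^{\rm lin})\|\le CI_1,\qquad
 \|\chi(U-U^{\rm lin})\|_\infty+\|\nabla\chi(U-U^{\rm lin})\|\le CI_{3/2},
\]
where $I_\alpha=\int_0^t(1+t-s)^{-\alpha}n(s)\dd s$. Split the integral at $t/2$.
Lemma~\ref{l:split} and the Cauchy--Schwarz inequality give, for $\alpha\ge1$,
\[
 I_\alpha\le C_*\tau^{-\alpha}\log\tau+\frac{C_*}\tau\int_0^t\frac{\dd s}{(1+s)^\alpha}
 +\frac{C_*}{\tau^{1/2}}\Bigl(\int_{t/2}^\infty\DD\dd s\Bigr)^{1/2}.
\]
By \eqref{eq:L}, the last term is at most $C_*\tau^{-1}$.
\end{proof}

\section{High frequencies and maximum norms}\label{s:high}

The remaining quantities are controlled by the time average
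\begin{equation}\label{eq:S}
 S(t)=e^{-t}+\int_0^te^{s-t}\DD(s)\dd s .
\end{equation}
Since $\DD$ is integrable, $S(t)\to0$ for every datum.

\subsection{The averaged dissipation}

\begin{lemma}\label{l:window}
If $U_0\in L^1$, then $S(t)\le C_*\tau^{-2}$.
\end{lemma}
\begin{proof}
Put $g=\|\nabla\chi U\|$ and
\[
 L_0=\frac12\|\chi m\|^2+\frac\gamma2\|\chi a\|^2
 +\epsilon\gamma\int\chi m\cdot\nabla J\chi a,\qquad V=L-L_0 .
\]
In the time derivative of the first two terms of $L_0$, the acoustic
contributions cancel. What remains is
\[
 -\mu\|\nabla\chi m\|^2-(\mu+\lambda_1)\|\dv\chi m\|^2+\int\chi m\cdot f .
\]
In the derivative of the third term, move $\nabla$ to the factor without a time
derivative and use $\|\chi U_t\|\le C(g+\DD^{1/2})$. With \eqref{eq:f}, this gives
$|L_0'|\le Cg(g+\DD^{1/2})$. Hence, by \eqref{eq:L},
\begin{equation}\label{eq:V}
 V'+c\DD\le Cg^2 .
\end{equation}

We next bound $V$. Since $\rho|u|^2=|m|^2-\rho a|u|^2$ and
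$|H-\frac\gamma2a^2|\le C|a|^3$, \eqref{eq:u2} gives
\[
\begin{aligned}
 \Bigl|E-\frac12\|m\|^2-\frac\gamma2\|a\|^2\Bigr|
 &\le C\bigl(\|\phi\|_3^3+\|\Delta\phi\|_3^3+\|a\|\|u\|\|\nabla u\|\bigr)\\
 &\le C\bigl(E\DD^{1/2}+\DD\bigr).
\end{aligned}
\]
Here we used $\|\phi\|_3^3\le C\|\phi\|^2\|\nabla\phi\|$. The cross terms of $L$
and $L_0$ differ by $\epsilon$ times
\[
 \int(1-\chi)m\cdot\nabla\phi-\int(\dv\chi m)\,J(p-\gamma a),
\]
which is bounded in absolute value by $C(\DD+g\DD^{1/2})$. Together with
\eqref{eq:hi}, these estimates give
\begin{equation}\label{eq:V2}
 |V|\le C(\DD+g^2+E^2).
\end{equation}

Fix $t$, and let $w(s)=e^{-\eta|t-s|}$ with $0<\eta\le1$. Multiply \eqref{eq:V}
by $w$ and integrate over $(0,\infty)$. Since $V$ is bounded,
\[
 c\int_0^\infty w\DD\dd s\le Ce^{-\eta t}+\eta\int_0^\infty w|V|\dd s
 +C\int_0^\infty wg^2\dd s .
\]
For a small fixed $\eta$, the contribution of $\DD$ in \eqref{eq:V2} is absorbed.
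Lemmas~\ref{l:split} and~\ref{l:low} give $g^2+E^2\le C_*(1+s)^{-2}$. Therefore
$\int_0^\infty w\DD\dd s\le C_*\tau^{-2}$.
\end{proof}

\subsection{Estimates at a fixed time}

\begin{lemma}\label{l:smooth}
For $t\ge1$,
\begin{gather}
 \DD(t)+B(t)^2+\int_1^te^{s-t}\|\nabla\dot u\|^2\dd s\le CS(t),\label{eq:sm}\\
 \|F\|_\infty\le C\bigl(\|\chi U\|_\infty+S^{1/2}+\|\nabla\dot u\|\bigr),
 \label{eq:Finf}\\
 \|u\|_\infty\le C\bigl(\|\chi U\|_\infty+S^{1/2}+\|a\|_\infty\bigr).
 \label{eq:uinf}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:L4}, \eqref{eq:bound} and \eqref{eq:quad},
$\|\nabla u\|_4^4\le C(B^2+\DD)$. So \eqref{eq:B} gives
\[
 (B^2)'+\mu\|\nabla\dot u\|^2\le C(B^2+\DD).
\]
Since $F+\phi=\nu d+\Delta\phi$, we have $\|F+\phi\|\le C\DD^{1/2}$. Write
$F=(F+\phi)-\phi$ in \eqref{eq:Bid}, integrate the term with $\phi$ by parts, and
apply \eqref{eq:poin} to $\dot u$. This gives
\[
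 B^2\le C\DD^{1/2}(B+\|\nabla\dot u\|).
\]
Differentiating $u_t=\dot u-u\cdot\nabla u$ in space yields
\[
 (\|\nabla u\|^2)'\le C\|\nabla u\|\bigl(\|\nabla\dot u\|+\|\nabla u\|_4^2\bigr).
\]
Finally, $\PP'=-2\int p_t\Delta\phi$. Since $\Delta\phi=\phi-p$,
\[
 \int\dv(pu)\Delta\phi=-\int pu\cdot\nabla\phi-\frac12\int p^2d ,
\]
so \eqref{eq:pt} and \eqref{eq:quad} give $|\PP'|\le C\DD$. By Young's
inequality, these four estimates combine to
\[
 (B^2+\DD)'+B^2+\DD+\frac\mu2\|\nabla\dot u\|^2\le C\DD .
\]
Integration from time $1$, where $B^2+\DD\le C$, proves \eqref{eq:sm}.

We now use $\|v\|_\infty\le C(\|v\|+\|\nabla v\|_4)$. By \eqref{eq:ell} and
\eqref{eq:poin}, $\|\nabla F\|_4\le C(B+\|\nabla\dot u\|)$. Also
$\|\nabla\phi\|_4\le C\DD^{1/2}$. Hence
\[
 \|F+\phi\|_\infty\le C(\DD^{1/2}+B+\|\nabla\dot u\|).
\]
The operator $J$ maps $L^\infty$ and $L^2$ into $L^\infty$, so \eqref{eq:hi} gives
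\[
 \|\phi\|_\infty\le\gamma\|\chi a\|_\infty+C\|p-\gamma\chi a\|
 \le C(\|\chi U\|_\infty+\DD^{1/2}).
\]
With \eqref{eq:sm}, this proves \eqref{eq:Finf}.

Next, $\|u-\chi m\|\le C\DD^{1/2}$, and Bernstein's inequality gives
$\|\nabla\chi m\|_4\le C\|\nabla\chi(u+au)\|\le C\DD^{1/2}$. Moreover,
\[
 \|\nabla u\|_4\le C\bigl(\|\omega\|_{H^1}+\|F+\phi\|_{H^1}
 +\|\Delta\phi\|^{1/2}\|\Delta\phi\|_\infty^{1/2}\bigr)
 \le C(\DD^{1/2}+B+\|a\|_\infty).
\]
Taking $v=u-\chi m$ proves \eqref{eq:uinf}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Global existence and uniqueness follow from the local theory and
Lemma~\ref{l:cont}. Proposition~\ref{p:bound}, \eqref{eq:E} and \eqref{eq:u2}
give \eqref{eq:unif}.

Put $\delta(t)=\int_t^{t+1}\|F\|_\infty\dd s$. By \eqref{eq:sm} and \eqref{eq:Finf},
\begin{equation}\label{eq:delta}
 \delta(t)\le C\sup_{t\le s\le t+1}\bigl(\|\chi U(s)\|_\infty+S(s)^{1/2}\bigr)
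 \qquad(t\ge1).
\end{equation}
Since $\|\chi U\|_\infty\le CE^{1/2}$, Lemma~\ref{l:split} gives $\delta(t)\to0$.
Hence, with $c_1=1-2^{-\gamma}$,
\[
 \int_s^t\|F\|_\infty\le C_*+c_1(t-s)\qquad(0\le s\le t).
\]
Let $\Theta(z)=\int_1^z\nu(y)y^{-1}\dd y$. Along a particle path, \eqref{eq:path}
reads
\begin{equation}\label{eq:Theta}
 D_t\Theta(\rho)+p=-F .
\end{equation}
While $\rho\le\frac12$, we have $-p\ge c_1$. Integrating from the last time at
which $\rho=\frac12$, or from zero if there is none, we obtain
\[
 \Theta(\rho)\ge\min\{\Theta(\inf\rho_0),\Theta(\tfrac12)\}-C_* .
\]
Since $\Theta(0+)=-\infty$, it follows that $\rho\ge c_*$.

On $[c_*,C]$, the functions $\Theta(\rho)$, $p$ and $a$ have the same sign and
comparable size. Thus \eqref{eq:Theta} gives
\begin{equation}\label{eq:ainf}
 \|a(t)\|_\infty\le C_*e^{-c_*t}+C_*\int_1^te^{-c_*(t-s)}\|F(s)\|_\infty\dd s
 \qquad(t\ge1).
\end{equation}
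The right side tends to zero because $\delta$ does. Now \eqref{eq:conv} follows
from Lemma~\ref{l:split}, \eqref{eq:u2}, \eqref{eq:sm} and \eqref{eq:uinf}.

Let $U_0\in L^1$. By \eqref{eq:class}, it suffices to consider $t\ge1$.
Lemma~\ref{l:window} and \eqref{eq:sm} give $\DD\le C_*\tau^{-2}$, which includes
the rate for $\nabla u$. Lemma~\ref{l:split} and \eqref{eq:u2} give
\eqref{eq:rate} for $q=2$. By Lemma~\ref{l:low} and \eqref{eq:delta},
$\delta(t)\le C_*\tau^{-1}$. So \eqref{eq:ainf} and \eqref{eq:uinf} give
\eqref{eq:rate} for $q=\infty$, and interpolation covers the other $q$. Finally,
\eqref{eq:hi} and \eqref{eq:semi} give
$\|(1-\chi)(U-U^{\rm lin})\|\le C_*\tau^{-1}$. With Lemma~\ref{l:low}, this proves
\eqref{eq:prof}.
\end{proof}

\begin{corollary}[Optimality of the rates]\label{c:sharp}
In Theorem~\ref{thm:main}, let $U_0\in L^1$ and $\mathsf m=\int\rho_0u_0\ne0$. Then
\[
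 \liminf_{t\to\infty}t^{1-1/q}\|u(t)\|_q>0\qquad(2\le q\le\infty).
\]
\end{corollary}
\begin{proof}
The field $\varphi=\nabla^\perp\bigl((x\cdot\mathsf m^\perp)e^{-|x|^2}\bigr)$ is
divergence free, and $(e^{\mu\Delta}\varphi)(0)$ is a nonzero multiple of
$\mathsf m$. Put $\varphi^t(x)=\varphi(x/\sqrt t)$. The solenoidal part of
$m^{\rm lin}$ solves the heat equation with diffusivity $\mu$, so
\[
 \int m^{\rm lin}(t)\cdot\varphi^t
 =\int\rho_0u_0\cdot(e^{\mu\Delta}\varphi)\Bigl(\frac x{\sqrt t}\Bigr)\dd x
 \longrightarrow\mathsf m\cdot(e^{\mu\Delta}\varphi)(0)\ne0 .
\]
By \eqref{eq:prof} and $\|\varphi^t\|=t^{1/2}\|\varphi\|$, the integral
$\int m(t)\cdot\varphi^t$ has the same limit. By \eqref{eq:unif}, its absolute
value is at most $Ct^{1-1/q}\|\varphi\|_{q'}\|u(t)\|_q$.
\end{proof}

\appendix
\section{Continuation of the local solution}\label{app}

The argument follows the usual scheme; compare \cite{HL16,HL22}. We use the
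inequality of Beale--Kato--Majda type \cite{BKM,HL22}
\begin{equation}\label{eq:bkm}
 \|\nabla u\|_\infty\le C\bigl(\|d\|_\infty+\|\omega\|_\infty\bigr)
 \log\bigl(e+\|\nabla^2u\|_4\bigr)+C\|\nabla u\|+C,
\end{equation}
valid for $\nabla u\in L^2\cap W^{1,4}$.

\begin{lemma}\label{l:cont}
The maximal time is $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose $T^*<\infty$, and let $c_*,C_*$ depend also on $T^*$. By \eqref{eq:bound},
\eqref{eq:B} and Gronwall's inequality, $B\le C_*$ and
$\Psi=e+\|\nabla\dot u\|\in L^2(0,T^*)$. By \eqref{eq:N} with $r=R=1$,
\eqref{eq:poin} and \eqref{eq:ell},
\[
 \|d\|_\infty+\|\omega\|_\infty+\|\nabla F\|_4+\|\nabla\omega\|_4\le C_*\Psi .
\]
In particular $D_t\log\rho\ge-C_*\Psi$, so $\rho\ge c_*$.

Put $y=e+\|\nabla\rho\|_4$. The identity
$\nu\nabla d=\nabla F+(P'-\lambda'd)\nabla\rho$ gives $\|\nabla^2u\|_4\le C_*\Psi y$.
The differentiated continuity equation and \eqref{eq:bkm} yield
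\[
 y'\le C\bigl(\|\nabla u\|_\infty y+\|\nabla^2u\|_4\bigr)
 \le C_*(\Psi\log\Psi)\,y\log y .
\]
Hence $y\le C_*$, and therefore $\|\nabla^2u\|_4+\|u\|_{W^{1,\infty}}\le C_*\Psi$.

Let $X=1+\|\nabla^3(a,u)\|^2$. Since $\|(a,u)\|\le C$, we have
$\|(a,u)\|_{H^3}^2\le CX$. For $h$ smooth on $(0,\infty)$, the composition estimate
$\|\nabla h(\rho)\|_{H^2}\le C_*\|a\|_{H^3}$ and the preceding bounds give
\begin{equation}\label{eq:prod}
\begin{aligned}
 \sum_{j=1}^3\bigl\||\nabla^jh(\rho)|\,|\nabla^{4-j}u|\bigr\|
 &\le C_*\bigl(\|\nabla^3u\|_4+\Psi X^{1/2}\bigr)\\
 &\le C_*\bigl(X^{1/4}\|\nabla^4u\|^{1/2}+\Psi X^{1/2}\bigr).
\end{aligned}
\end{equation}
Write the system as
\[
 a_t+u\cdot\nabla a=-\rho d,\qquad
 u_t-\dv\Bigl(\frac\mu\rho\nabla u\Bigr)-\nabla\Bigl(\frac{\mu+\lambda}\rho d\Bigr)
 =\mathcal G .
\]
Here $\mathcal G+u\cdot\nabla u$ is a finite sum of terms of the forms
$\nabla h(\rho)\nabla u$ and $\nabla h(\rho)$. Apply $\nabla^3$, test with
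$\nabla^3(a,u)$, and integrate by parts once in the velocity equation. The
transport term is justified by mollification. All commutators, and
$\nabla^2\mathcal G$, are bounded in $L^2$ by the right side of \eqref{eq:prod}.
Young's inequality gives
\[
 X'+c_*\|\nabla^4u\|^2\le C_*\Psi^2X .
\]
Thus $X$ is bounded on $[0,T^*)$, in contradiction with \eqref{eq:blow}.
\end{proof}

\end{document}
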